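\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\St}{\operatorname{St}}

\title{Sharp colorful Lebesgue and KKM theorems\\ for coverings of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We strengthen the colorful Lebesgue theorem of Barali\'c and
\v{Z}ivaljevi\'c (arXiv:1412.8621) and extend it to all
multiplicities. In every finite closed covering of multiplicity at
most $k$ of an $n$-colorable simple $n$-polytope, a component of some
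member meets all $n$ facets through a prescribed vertex and $n-k+1$
further facets of distinct colors. The number of colors is optimal
for every such polytope. For arbitrary simple polytopes we give a
sharp count of facets, an `if and only if' form of the colorful KKM
theorem, and a description of all valid statements of this type in
multiplicity $n$. For general $k$, the validity of such statements is
decidable exactly when $k\le 2$ or $n\le 2k-3$.
\end{abstract}

\section{Introduction}

If the members of a covering of a polytope overlap only a little,
then one of them has to reach many facets. This principle lies at the
origin of dimension theory. To state its precise forms, we call a
finite covering by closed sets a {\em $k$-covering} if no point
belongs to more than $k$ members. A connected component of a member
is called a {\em piece} of the covering.

\begin{theorem}\label{thm:classical}
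{\em (Lebesgue; Knaster, Kuratowski, Mazurkiewicz)} Every
$n$-covering of the $n$-cube has a member meeting two opposite
facets. Every $n$-covering of the $n$-simplex has a member meeting
all facets.
\end{theorem}

Karasev obtained a common generalization from the cohomology of toric
varieties. Barali\'c and \v{Z}ivaljevi\'c used quasitoric manifolds
to obtain a `colorful' version.

\begin{theorem}\label{thm:Karasev}
{\em \cite[Theorem~5.2]{Karasev}} Every $n$-covering of a simple
$n$-polytope has a member meeting at least $n+1$ facets.
\end{theorem}

\begin{theorem}\label{thm:BZ}
{\em \cite[Theorem~3.1]{BZ}} If the facets of a simple $n$-polytope
are properly colored with $n$ colors, then every $n$-covering has a
piece meeting two facets of the same color.
\end{theorem}

A smaller multiplicity should force a larger piece. The closest
earlier result of this kind known to us is due to Matdinov and
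concerns the cube. (See \cite{Dybowski} for a recent extension of the
Lebesgue theorem in another direction.)

\begin{theorem}\label{thm:Matdinov}
{\em \cite[Corollary~3.1]{Matdinov}} Every $k$-covering of the
$n$-cube has a member meeting at least $n-k+1$ pairs of opposite
facets.
\end{theorem}

Our main result is the `Sharp colorful Lebesgue theorem'
(Theorem~\ref{thm:main}). For any $k$-covering of an $n$-colored
polytope and any vertex $V$, it provides a piece which meets {\em all
$n$ facets through $V$ and $n-k+1$ further facets of distinct
colors}. More generally, some piece meets all faces of codimension
$c$ through $V$ and $n-c(k-1)$ further facets of distinct colors.
These numbers of colors are optimal for every $n$-colored polytope.
Already for the cube, Theorems~\ref{thm:Karasev} and
\ref{thm:Matdinov} give $n+1$ and $2(n-k+1)$ facets, while the exact
answer $2n-k+1$ exceeds both whenever $1<k<n$. The same method gives
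a sharp extension of Theorem~\ref{thm:Karasev} which needs no
coloring (Theorem~\ref{thm:count}).

\medskip
We then ask for a description of {\em all} valid statements about the
set of facets met by some piece. Theorem~\ref{thm:KKM} settles the
statements of KKM type; it corrects and extends the colorful KKM
theorem of \cite{BZ}. For $k=n\ge3$ a single homology class decides
every case (Theorem~\ref{thm:criterion}). Finally,
Theorem~\ref{thm:decide} shows that an effective criterion exists if
and only if $k\le2$ or $n\le 2k-3$. In particular there is none for
$3$-coverings of $4$-colorable $4$-polytopes.

\section{Overview and preliminaries}

The proofs in \cite{Karasev, BZ} multiply cohomology classes which
vanish on the members of a covering. We use instead a double complex
of Mayer--Vietoris type over the nerve of the covering, in which the
multiplicity and the size of the members contribute additively to the
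degree. The converse results come from obstruction theory. The tools
collected in this section are standard, and we include the short
proofs.

\subsection{Simple polytopes and their colorings}

Throughout, $P$ is a simple polytope of dimension $n\geq 2$ with
facets $F_1,\ldots,F_m$. For $\tau\subset[m]$ put
$F_\tau=\bigcap_{j\in\tau}F_j$, with $F_\emptyset=P$. The family
$$K=\{\tau\subset[m]\mid F_\tau\neq\emptyset\}$$
is the boundary complex of the polar polytope, and $F_\tau$ is a face
of codimension $|\tau|$ for each $\tau\in K$. A coloring of the
facets is {\em proper} if distinct facets of the same color are
disjoint. We call $P$ {\em $n$-colored} if a proper coloring
$h:[m]\to[n]$ is given. Joswig \cite{Joswig} showed that one exists
exactly when all $2$-faces have an even number of sides.

\medskip
For a finite simplicial complex $L$ and a vertex $j$, let $\St_j(L)$
be the closed star of $j$ in the barycentric subdivision $\sd L$.
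These stars cover $L$. For $\tau\ne\emptyset$, the intersection
$\St_\tau(L)=\bigcap_{j\in\tau}\St_j(L)$ is a cone if $\tau\in L$ and
is empty otherwise. The barycentric subdivisions of $\partial P$ and
$K$ are isomorphic, so we identify $\partial P$ with $K$ in such a
way that $F_j=\St_j(K)$.

\subsection{Coverings, traces and nerves}

The {\em trace} of $X\subset P$ is
$\tr X=\{j\in[m]\mid X\cap F_j\neq\emptyset\}$.

\begin{definition}\label{def:realizable}
A simplicial complex $L\subset 2^{[m]}$ is {\em $k$-realizable} if
$P$ has a $k$-covering all of whose pieces have traces in $L$.
\end{definition}

Each of Theorems~\ref{thm:classical}--\ref{thm:Matdinov} amounts to
saying that a certain complex of `small' traces is not realizable. A
realizable complex always contains $K$. The next lemma shows that the
distinction between members and pieces is harmless, although there
may be infinitely many pieces.

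\begin{lemma}\label{lem:split}
For every $k$-covering $\mathcal F$ there is a $k$-covering
$\mathcal F'$ by non-empty sets such that, for each $X\in\mathcal
F'$, a single piece of $\mathcal F$ meets all the faces of $P$ met by
$X$.
\end{lemma}

\textit{Proof.} Let $Z$ be a component of $X\in\mathcal F$. Since $X$
is compact, $Z$ is an intersection of relatively clopen subsets of
$X$. Hence $Z$ has a relatively clopen neighborhood which misses all
faces missed by $Z$. Finitely many such neighborhoods
$U_1,U_2,\ldots$ cover $X$. Replace $X$ by the non-empty sets among
$U_i\setminus\bigcup_{l<i}U_l$, which are closed and disjoint.
\hfill$\square$

\medskip
Let $\{X_a\}$ be a $k$-covering by non-empty sets. Its nerve $N$ has
dimension at most $k-1$. By compactness, members which all meet a
sufficiently small set have a common point. Therefore a sufficiently
fine triangulation $\mathcal T$ of $P$ admits a simplicial map
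\begin{equation}\label{eqn:nerve}
f:\mathcal T\to N,\qquad x\in X_{f(x)}\ \mbox{ for each vertex $x$ of
$\mathcal T$}.
\end{equation}
For a non-empty simplex $e$ of $N$ put $W_e=\bigcap_{a\in e}\tr X_a$.
Then $e'\subset e$ implies $W_{e'}\supset W_e$. Moreover
$\tau\subset W_e$ whenever $e$ is the image of a simplex lying in
$F_\tau$.

\medskip
A {\em target} is a finite simplicial complex $Y$ with subcomplexes
$Y_1,\ldots,Y_m$. We write $Y_\tau=\bigcap_{j\in\tau}Y_j$ and
$Y_\emptyset=Y$. A continuous map $g:P\to Y$ is {\em admissible} if
$g(F_j)\subset Y_j$ for all $j$.

\begin{lemma}\label{lem:target}
Let $Y$ be a target of dimension at most $k-1$ and let
$L=\{\tau\mid Y_\tau\neq\emptyset\}$. If an admissible map exists,
then $L$ is $k$-realizable. The converse holds if $Y_\tau$ is
$(k-2)$-connected for every $\tau\in L$.
\end{lemma}

\textit{Proof.} If $g$ is admissible, the sets $X_v=g^{-1}(\St_v(Y))$
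form a $k$-covering. The star $\St_v(Y)$ meets a subcomplex only if
that subcomplex contains $v$. So $v\in Y_{\tr X_v}$ and $\tr X_v\in
L$.

Conversely, by Lemma~\ref{lem:split} there is a $k$-covering whose
members have traces in $L$. Since $\dim N\le k-1$, induction on
skeleta gives a map $u:N\to Y$ with $u(e)\subset Y_{W_e}$ for every
simplex $e$. Then $u\circ f$ is admissible. \hfill$\square$

\begin{example}\label{ex:standard}{\em
Let $K\subset L\subset 2^{[m]}$. Take for $Y$ the $(k-1)$-skeleton of
the cone over $\sd L$, and for $Y_j$ the $(k-1)$-skeleton of
$\St_j(L)$. Each $Y_\tau$ with $\tau\in L$ is the $(k-1)$-skeleton of
a cone, so it is $(k-2)$-connected. Thus $L$ is $k$-realizable if and
only if there is an admissible map to this {\em standard target}.}
\end{example}

\subsection{Complexes with forbidden subsets}

Let $\Delta$ be a finite, possibly empty, family of sets closed under
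taking subsets. The $\mathbb Z_2$-vector space with basis $\Delta$ is
a chain complex, graded by {\em cardinality}, with
$\partial\tau=\sum_{j\in\tau}(\tau\setminus\{j\})$. Denote its
homology by $\mathcal H_p(\Delta)$; this is the reduced homology of
$\Delta$ in dimension $p-1$. The following lemma is a well known
consequence of the Taylor resolution and Hochster's formula, see
\cite{MS}.

\begin{lemma}\label{lem:Taylor}
Let $M_1,\ldots,M_q$ be subsets of a finite set $W$, and let $\Delta$
consist of the subsets of $W$ containing none of them. If
$\mathcal H_p(\Delta)\neq0$, then for some $Q\subset[q]$
$$p=\Big|\bigcup_{l\in Q}M_l\Big|-|Q|.$$
\end{lemma}

\textit{Proof.} We use induction on $q$. For $q=0$ the homology
vanishes unless $W=\emptyset$ and $p=0$. For $q>0$, let $\Delta'$ be
defined on $W$ by forbidding $M_1,\ldots,M_{q-1}$. Let $\Delta''$ be
defined on $W\setminus M_q$ by forbidding the sets $M_l\setminus M_q$
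for $l<q$. Then $\Delta'\setminus\Delta=\{M_q\cup\tau\mid
\tau\in\Delta''\}$, so there is an exact sequence
$$\mathcal H_{p+1-|M_q|}(\Delta'')\longrightarrow\mathcal
H_p(\Delta)\longrightarrow\mathcal H_p(\Delta').$$
If the last group is non-zero, take the set $Q$ given by induction.
Otherwise the first group is non-zero, and we add $q$ to the set
given by induction. \hfill$\square$

\section{Sharp colorful Lebesgue theorem}

Fix a vertex $V$ of $P$ and number the facets so that
$F_1,\ldots,F_n$ contain $V$. The faces through $V$ are then the
$F_I$ with $I\subset[n]$.

\begin{definition}\label{def:blocking}
A {\em blocking system} at $V$ assigns to each $j>n$ a set
$A_j\subset[n]$ such that $F_j\cap F_{A_j}=\emptyset$. For $X\subset
P$ we put
$$A(X)=\bigcup\{A_j\mid j>n,\ X\cap F_j\neq\emptyset\}.$$
\end{definition}

The next proposition is the main step. It does not involve a
coloring.

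\begin{proposition}\label{prop:key}
Fix a blocking system at $V$ and an integer $1\le c\le n$. Every
$k$-covering of $P$ has a piece $X$ which meets all faces of
codimension $c$ through $V$ and satisfies $|A(X)|\geq n-c(k-1)$.
\end{proposition}

\textit{Proof.} By Lemma~\ref{lem:split} it suffices to find a {\em
member} with these properties in a $k$-covering $\{X_a\}$ by
non-empty sets. Call $a$ {\em good} if $X_a$ meets all faces of
codimension $c$ through $V$, and {\em bad} otherwise. For each bad
$a$ choose $I_a\subset[n]$ with $|I_a|=c$ and $X_a\cap
F_{I_a}=\emptyset$.

For a non-empty simplex $e$ of the nerve $N$, let $\Delta_e$ consist
of the subsets of $W_e$ which contain none of the sets
\begin{equation}\label{eqn:forbidden}
A_j\cup\{j\}\quad(j>n),\qquad\qquad I_b\quad(b\in e,\ b\mbox{ bad}).
\end{equation}
Let $C$ be the $\mathbb Z_2$-vector space with basis $e\otimes\tau$,
where $\tau\in\Delta_e$. Give this element the degree $\dim e+|\tau|$
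and put
$$\partial(e\otimes\tau)=\partial e\otimes\tau+e\otimes\partial\tau,$$
where $\partial e=0$ if $e$ is a vertex. Since $e'\subset e$ implies
$\Delta_e\subset\Delta_{e'}$, this makes $C$ a chain complex. The
elements $e\otimes\tau$ such that all vertices of $e$ are bad span a
subcomplex $C'$. We claim that
\begin{equation}\label{eqn:nonzero}
H_n(C/C')\neq0.
\end{equation}

Take $f:\mathcal T\to N$ as in (\ref{eqn:nerve}). For $\tau\in K$ let
$[F_\tau]$ be the sum of the $(n-|\tau|)$-simplices of $\mathcal T$
lying in $F_\tau$, and consider
$$z=\sum_{\tau\in K}f_\#[F_\tau]\otimes\tau .$$
If $e$ occurs in $f_\#[F_\tau]$, then $X_a$ meets $F_\tau$ for every
$a\in e$. Hence $\tau\subset W_e$, and $\tau$ contains no $I_b$ with
$b\in e$ bad. It contains no $A_j\cup\{j\}$ either, because
$F_\tau\neq\emptyset$. So $z$ is an element of $C$ of degree $n$. The
boundary of $[F_\tau]$ is the sum of the $[F_{\tau'}]$ over all
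$\tau'\in K$ obtained by adding one element to $\tau$. Thus $\partial
z$ consists of the terms $f_\#[F_{\tau'}]\otimes\tau$, each taken
twice, and $z$ is a cycle.

Define a linear functional $\phi$ on $C$ by $\phi(e\otimes\tau)=1$ if
$e$ is a vertex and $\tau=[n]$, and $\phi(e\otimes\tau)=0$ otherwise.
By (\ref{eqn:forbidden}) no $\Delta_e$ contains a proper superset of
$[n]$. So $\phi(\partial(e\otimes\tau))$ has non-zero terms only if
$e$ is an edge and $\tau=[n]$, and then it has two. Hence $\phi$
vanishes on boundaries. It also vanishes on $C'$, since
$[n]\notin\Delta_b$ for a bad vertex $b$. Finally $\phi(z)=1$, the
only contribution being $f(V)\otimes[n]$. This proves
(\ref{eqn:nonzero}).

\medskip
Filter $C/C'$ by $\dim e$. The $r$-th quotient is the direct sum,
over the $r$-simplices $e$ having a good vertex, of the chain
complexes of $\Delta_e$ shifted by $r$. By (\ref{eqn:nonzero}) there
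is therefore a simplex $e$ of some dimension $r\le k-1$, with a good
vertex $a$, such that $\mathcal H_{n-r}(\Delta_e)\neq0$.

Apply Lemma~\ref{lem:Taylor} to those sets (\ref{eqn:forbidden})
which lie in $W_e$. Suppose that the resulting subfamily has $q_1$
sets of the first kind and $q_2$ of the second. Since
$W_e\subset\tr X_a$, the sets of the first kind together have at most
$|A(X_a)|+q_1$ elements. Since $a$ is good, $q_2\le r$. Therefore
$$n-r\le\big(|A(X_a)|+q_1+cq_2\big)-(q_1+q_2)\le|A(X_a)|+(c-1)r,$$
and $|A(X_a)|\geq n-cr\geq n-c(k-1)$. \hfill$\square$

\begin{theorem}\label{thm:main}
{\em (Sharp colorful Lebesgue theorem)} Let $V$ be a vertex of an
$n$-colored simple $n$-polytope $P$. Every $k$-covering of $P$ has a
piece which meets all $n$ facets through $V$ and at least $n-k+1$
further facets of pairwise distinct colors.

More generally, for each $1\le c\le n$ there is a piece which meets
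all faces of codimension $c$ through $V$ and at least $n-c(k-1)$
facets of pairwise distinct colors not containing $V$.
\end{theorem}

\textit{Proof.} Name the colors so that $h(i)=i$ for $i\le n$. For
$j>n$ the facets $F_j$ and $F_{h(j)}$ are distinct and have the same
color, so they are disjoint. Apply Proposition~\ref{prop:key} to the
blocking system $A_j=\{h(j)\}$. \hfill$\square$

\medskip
The case $k=n$, $c=1$ contains Theorem~\ref{thm:BZ}. The case of the
cube with $c=1$ contains Theorem~\ref{thm:Matdinov}, and adds a
prescribed facet from each of the remaining pairs. We now show that
the bounds are attained on every $n$-colored polytope.

\begin{proposition}\label{prop:optimal}
Let $P$ be $n$-colored and let $I_1,\ldots,I_{k-1}$ be non-empty sets
of colors. Let $\Phi_l$ be the set of points which lie on facets of
all colors from $I_l$. There is a $k$-covering of $P$ such that, for
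each $l$, a piece meeting $\Phi_l$ meets only one facet of each color
$i\in I_l$.
\end{proposition}

\textit{Proof.} Choose $\varepsilon>0$ so that disjoint facets are
more than $2\varepsilon$ apart. Let $\varphi:P\to\mathbb R^{k-1}$
have the coordinates $\operatorname{dist}(x,\Phi_l)$. The compact set
$\varphi(P)$ has a $k$-covering by sets of diameter less than
$\varepsilon$; take its preimage. A piece meeting $\Phi_l$ lies in
the open $\varepsilon$-neighborhood of $\Phi_l$. For $i\in I_l$ it
thus lies in the union of the open $\varepsilon$-neighborhoods of the
facets of color $i$. These are disjoint, so the piece lies in one of
them. \hfill$\square$

\medskip
If $c(k-1)\le n$, we may take disjoint sets $I_l$ of size $c$. Each
$\Phi_l$ then contains a face of codimension $c$ through $V$, so the
number $n-c(k-1)$ in Theorem~\ref{thm:main} cannot be increased. For
$c=1$ no piece at all meets two facets of any of the $k-1$ chosen
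colors.

This determines everything that can be said in general about the {\em
color vector} of a piece, whose $i$-th entry is the number of facets
of color $i$ met by the piece.

\begin{corollary}\label{cor:patterns}
Let $1\le k\le n$ and let $\mathcal U\subset\mathbb Z_{\geq0}^n$ be
upward closed. The following are equivalent.
\begin{enumerate}
\item[{\em (1)}] Every $k$-covering of every $n$-colored simple
$n$-polytope has a piece with color vector in $\mathcal U$.
\item[{\em (2)}] $\mathcal U$ contains all vectors with $k-1$ entries
equal to $1$ and $n-k+1$ entries equal to $2$.
\end{enumerate}
\end{corollary}

\textit{Proof.} Theorem~\ref{thm:main} shows that (2) implies (1).
Given a vector as in (2), Proposition~\ref{prop:optimal} yields a
$k$-covering of the cube in which this vector dominates all color
vectors. So (1) implies (2). \hfill$\square$

\section{Sharp colorful KKM theorem}

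In this section $h:[m]\to[k+1]$ is a coloring, not necessarily
proper, such that no point of $P$ lies on facets of all $k+1$ colors.
The condition is automatic for $k\ge n$. It says that $h$ defines a
simplicial map $h:K\to\partial\Delta^k$ from an $(n-1)$-sphere to a
$(k-1)$-sphere. The use of such homotopy classes in KKM type lemmas
is due to Musin \cite{Musin}; we adapt it to coverings with any
number of members.

\begin{theorem}\label{thm:KKM}
{\em (Sharp colorful KKM theorem)} Every $k$-covering of $P$ has a
piece meeting facets of all $k+1$ colors if and only if
$h:K\to\partial\Delta^k$ is not null-homotopic. For $k=n$ this means
that $\deg h\neq0$.
\end{theorem}

\textit{Proof.} Take the target $Y=\sd\partial\Delta^k$ with
$Y_j=\St_{h(j)}(\partial\Delta^k)$. Here $Y_\tau\neq\emptyset$
exactly when $\tau$ omits a color. By Lemma~\ref{lem:target}, the
covering statement fails if and only if an admissible map exists. The
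subdivided map $\sd h$ is homotopic to $h$ and sends $F_j$ into
$Y_j$. Any two maps $\partial P\to Y$ with this property are
homotopic, because both send each proper face $F_\tau$ into the
contractible set $Y_\tau$. Hence an admissible map exists if and only
if $h$ is null-homotopic. \hfill$\square$

\begin{example}\label{ex:prism}{\em
In \cite[Theorem~4.1]{BZ} the covering statement for $k=n$ is
asserted for all proper colorings in which the facets of color $n+1$
are simplices. This needs an additional hypothesis. On the prism
$\Delta^{n-1}\times[0,1]$, with barycentric coordinates $x_i$ on the
first factor, give the side $x_i=0$ the color $i$ and both bases the
color $n+1$. The $n$ sets $\{x_i\geq1/n\}$ cover the prism, and each
misses a color.

For $n\geq3$ the assertion is correct when the number of facets of
color $n+1$ is odd, as in the examples of \cite{BZ}. Indeed, each of
these facets has exactly one vertex at which the color $1$ is absent,
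so their number is congruent to $\deg h$ modulo $2$.}
\end{example}

\section{General simple polytopes}

\subsection{The number of facets}

The {\em Helly number} of $P$ is the largest size of a minimal family
of facets with empty intersection. It lies between $2$ and $n+1$, and
equals $2$ exactly for flag polytopes.

\begin{theorem}\label{thm:count}
Let $P$ be a simple $n$-polytope with Helly number at most $t$, let
$V$ be a vertex, and let $1\le k\le n$. Every $k$-covering of $P$ has
a piece which meets at least
$$n+\left\lceil\frac{n-k+1}{t-1}\right\rceil$$
facets, including all facets through $V$. The bound is best possible
for all $n$, $k$ and $t\geq2$.
\end{theorem}

\textit{Proof.} For $j>n$ the set $[n]\cup\{j\}$ contains a minimal
non-face of $K$. It has the form $A_j\cup\{j\}$ with $A_j\subset[n]$
and $|A_j|\le t-1$. Apply Proposition~\ref{prop:key} with $c=1$.

For sharpness put $q=\lceil(n-k+1)/(t-1)\rceil$. Let $Q$ be a product
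of $q$ simplices whose dimensions lie between $1$ and $t-1$ and add
up to $n-k+1$. It has $n-k+1+q$ facets, and $P=Q\times[0,1]^{k-1}$
has Helly number at most $t$. Pull back to $P$ a $k$-covering of
$[0,1]^{k-1}$ by sets of diameter less than $1$. Each member meets at
most $(n-k+1+q)+(k-1)=n+q$ facets. \hfill$\square$

\medskip
For $t=n+1$ we recover Theorem~\ref{thm:Karasev}. For flag polytopes
we obtain $2n-k+1$ facets, as in the colored case.

\subsection{All theorems in multiplicities $n$ and $2$}

\begin{theorem}\label{thm:criterion}
Let $n\geq3$ and let $K\subset L\subset 2^{[m]}$ be a simplicial
complex. Every $n$-covering of $P$ has a piece with trace outside $L$
if and only if the fundamental class of $K$ is non-zero in
$H_{n-1}(L;\mathbb Z)$.
\end{theorem}

\textit{Proof.} Let $Y$ be the standard target for $k=n$. The union
$Y'=\bigcup_jY_j$ is the $(n-1)$-skeleton of $\sd L$. The inclusion
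$\iota:\partial P=\sd K\to Y'$ sends $F_j$ into $Y_j$. By
Example~\ref{ex:standard} we must show that an admissible map exists
if and only if $\iota_*[\partial P]$ vanishes in $L$.

Let $g$ be admissible. Then $g_*[\partial P]=0$ in $H_{n-1}(Y)$.
Since $\dim Y\le n-1$, the map $H_{n-1}(Y')\to H_{n-1}(Y)$ is
injective. So this class vanishes in $Y'$, and hence in $L$. The maps
$g|_{\partial P}$ and $\iota$ are homotopic in $L$, because both send
each proper face $F_\tau$ into the cone $\St_\tau(L)$. Thus
$\iota_*[\partial P]$ vanishes in $L$.

Conversely, let the fundamental cycle of $\sd K$ be $\partial b$ for
an integral $n$-chain $b$ of $\sd L$. Write $b=\sum_jb_j$ with $b_j$
supported in $\St_j(L)$. Then $-\partial b_j$ is an $(n-1)$-cycle of
the $(n-2)$-connected complex $Y_j$. By the Hurewicz theorem it is
represented by a map $S^{n-1}\to Y_j$. For each $j$, add this sphere
to $\iota$ on a small disc in the relative interior of $F_j$. The
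resulting map $g:\partial P\to Y$ still sends $F_j$ into $Y_j$, and
$g_*[\partial P]$ is the class of $\partial b-\sum_j\partial b_j=0$.
As $Y$ is $(n-2)$-connected and $n\geq3$, the Hurewicz theorem shows
that $g$ extends over $P$. \hfill$\square$

\medskip
In multiplicity $2$, which includes the omitted case $k=n=2$, the
answer is the one familiar from tree decompositions. A graph is {\em
chordal} if it has no induced cycle of length at least $4$. By
Gavril's theorem \cite{Gavril}, these are exactly the intersection
graphs of finite families of subtrees of a finite tree.

\begin{proposition}\label{prop:two}
A complex $L$ with $K\subset L\subset2^{[m]}$ is $2$-realizable if
and only if it contains all cliques of some chordal graph on $[m]$
which contains the edges of $K$.
\end{proposition}

\textit{Proof.} Recall that pairwise intersecting subtrees have a
common point. The standard target for $k=2$ is a graph, and an
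admissible map lifts to its universal cover. The lifted images of the
facets are, after a subdivision, subtrees of a finite tree. Their
intersection graph has the required properties.

Conversely, represent the chordal graph by subtrees $Y_j$ of a finite
tree $Y$. Then $Y_\tau$ is contractible for each $\tau\in K$, so an
admissible map is obtained by induction on the faces of $P$. Now
apply Lemma~\ref{lem:target}. \hfill$\square$

\section{The range of decidability}

It remains to ask for which $n$ and $k$ a criterion like
Theorem~\ref{thm:criterion} can exist. For the positive part of the
answer we use an algorithm of Filakovsk\'y and Vok\v{r}\'{\i}nek.

\begin{proposition}\label{prop:FV}
{\em \cite[Theorem~1.1]{FV}} Let $\mathcal A\subset\mathcal X$ and
$\mathcal Z$ be diagrams of finite simplicial sets over a finite
category, with $(\mathcal X,\mathcal A)$ a cellular pair. Suppose
that, for some $d\geq1$, the spaces of $\mathcal Z$ are $d$-connected
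and those of $\mathcal X$ have dimension at most $2d$. There is an
algorithm which, given these data and a map $\mathcal A\to\mathcal
Z$, computes the set of homotopy classes of its continuous extensions
to $\mathcal X$. In particular it decides whether an extension
exists.
\end{proposition}

For the negative part we encode quadratic equations by Whitehead
products. This idea was used for the extension problem by \v{C}adek,
Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW}.
Our domain is a ball, so the equations cannot be stored in its
homotopy type. We store them in a link on its boundary.

\begin{theorem}\label{thm:decide}
Fix $n\geq2$ and $k\geq1$. There is an algorithm which decides, for a
rational simple $n$-polytope $P$ and a complex $L$, whether $L$ is
$k$-realizable, if and only if $k\le2$ or $n\le2k-3$. In all other
cases the problem is undecidable even for $n$-colorable polytopes.
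\end{theorem}

\textit{Proof.} We may assume $K\subset L$. For $k=1$ the complex is
realizable exactly when $[m]\in L$, and for $k=2$ we have
Proposition~\ref{prop:two}. From now on $d=k-1\geq2$.

\medskip
{\em The case $n\le2d-1$.} Let $Y$ be the standard target and let
$\Sigma$ denote unreduced suspension. Over the poset $K$ consider the
diagrams of inclusions
$$\mathcal X(\tau)=F_\tau\times[0,1],\qquad\mathcal
A(\tau)=F_\tau\times\{0,1\},\qquad\mathcal Z(\tau)=\Sigma Y_\tau,$$
and the map $\mathcal A\to\mathcal Z$ which sends the two ends to the
two poles. After triangulating $P\times[0,1]$, each simplex lies in a
unique smallest $\mathcal X(\tau)$, so the pair is cellular. Each
$\Sigma Y_\tau$ is $d$-connected and $n+1\le2d$. Hence
Proposition~\ref{prop:FV} decides whether an extension exists.

Let $\Lambda_\tau$ be the space of paths from one pole of $\Sigma
Y_\tau$ to the other. It contains $Y_\tau$ as the set of meridians.
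An extension is the same as a map $P\to\Lambda_\emptyset$ sending
each $F_\tau$ into $\Lambda_\tau$, so an admissible map gives an
extension. Conversely, the pair $(\Lambda_\tau,Y_\tau)$ is
$(2d-1)$-connected by the Freudenthal theorem, and $\dim
F_\tau\le2d-1$. Going through the faces by increasing dimension, we
can therefore deform the map on $F_\tau$ into $Y_\tau$, inside
$\Lambda_\tau$ and relative to $\partial F_\tau$. Each time we extend
the homotopy over the larger faces $F_{\tau'}$, inside
$\Lambda_{\tau'}$. The result is admissible. By
Example~\ref{ex:standard}, realizability is decidable.

\medskip
{\em The case $n=2d$: equations.} By Matiyasevich's theorem
\cite{Mat}, no algorithm decides the solvability in integers of
finite systems of equations of the forms $a_p=1$, $a_p+a_q=a_s$ and
$a_pa_q=a_s$. Each such equation can be written as
$a_p\lambda(a)+\mu(a)=0$ with integral affine functions
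$\lambda,\mu$. Using two new unknowns $y,z$, replace it by
$$y=a_p,\qquad z=y,\qquad z\lambda(a)+\mu(a)=0 .$$
Put the original unknowns in one block and each new unknown in a
block of its own. Every equation now belongs to a pair of blocks and
is affine in each of them, and different equations belong to
different pairs. Add to each block a {\em special} unknown, required
to equal $1$, and homogenize. We obtain an equivalent system with
blocks $B_1,\ldots,B_r$ and integer coefficients $q_{uw}$,
\begin{equation}\label{eqn:system}
\sum_{u\in B_i,\ w\in B_l}q_{uw}x_ux_w=0\quad(i<l),\qquad
x_u=1\quad(u\mbox{ special}).
\end{equation}
Each block contains a non-special unknown.

\medskip
{\em The link.} Choose disjoint smooth oriented $(d-1)$-spheres
$\Gamma_u\subset S^{2d-1}$ with linking numbers
$\operatorname{lk}(\Gamma_u,\Gamma_w)=q_{uw}$ for $u\in B_i$, $w\in
B_l$, $i<l$. They can be chosen one at a time: take a suitable sum of
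meridian spheres of the earlier ones, and embed it by general
position. Their normal bundles are stably trivial of rank $d$, hence
trivial. So they are the cores of disjoint tubes $T_u\cong
S^{d-1}\times\mathbb D^d$, where we orient the discs so that these
identifications preserve orientation.

Let $Y=S_1\vee\dots\vee S_r$ be a wedge of triangulated $d$-spheres
with common vertex $*$. Call $g:S^{2d-1}\to Y$ {\em tubular} if it
equals $*$ outside the interiors of the tubes and $g(T_u)\subset S_i$
for $u\in B_i$. Let $x_u(g)$ be its degree on a normal disc of $T_u$.
For each special $u\in B_i$ fix a piecewise linear map
$g_u:(T_u,\partial T_u)\to(S_i,*)$ of degree $1$ on normal discs. We
claim that {\em the system {\em (\ref{eqn:system})} is solvable if
and only if some null-homotopic tubular map extends all the $g_u$.}

By Hilton's theorem \cite{Hilton},
$$\pi_{2d-1}(Y)=\bigoplus_i\pi_{2d-1}(S_i)\ \oplus\
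\bigoplus_{i<l}\mathbb Z\,[\iota_i,\iota_l],$$
where $[\iota_i,\iota_l]$ is the Whitehead product of the inclusions
of $S_i$ and $S_l$. The linking number of the preimages of generic
points of $S_i$ and $S_l$ is a homomorphism on this group. It is
$\pm1$ on $[\iota_i,\iota_l]$ and zero on the other summands, so up
to sign it is the coefficient of $[\iota_i,\iota_l]$. For a tubular
map and $u\in B_i$, the part in $T_u$ of the preimage of a generic
point of $S_i$ is homologous in $T_u$ to $x_u(g)\Gamma_u$. The
coefficient is therefore
$$\pm\sum_{u\in B_i,\ w\in B_l}q_{uw}\,x_u(g)\,x_w(g).$$
Thus a null-homotopic tubular map extending the $g_u$ gives a
solution.

Conversely, given a solution, define $g$ on each non-special tube as
the projection to $\mathbb D^d$ followed by a map $(\mathbb
D^d,\partial\mathbb D^d)\to(S_i,*)$ of degree $x_u$. The class of the
resulting tubular map lies in $\bigoplus_i\pi_{2d-1}(S_i)$. We cancel
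its $i$-th component by changing $g$ on a small ball inside a
non-special tube of the block $B_i$. This proves the claim.

\medskip
{\em The polytope.} Choose a PL triangulation $\Theta$ of $S^{2d-1}$
in which the tubes are subcomplexes and each $g_u$ sends every
simplex of $T_u$ into a simplex of $Y$. These properties survive
subdivision. Every PL sphere becomes polytopal after finitely many
barycentric subdivisions \cite{AI}, so we may assume that $\Theta$ is
the boundary complex of a rational simplicial polytope. The complex
$\Theta$, the product structures of the tubes and the maps $g_u$ are
described by finite data whose required properties can be checked.
Hence they can be found from (\ref{eqn:system}) by exhaustive search.

Let $P$ be a rational simple polytope with $K=\sd\Theta$, obtained by
truncating all faces of the polar polytope. Its facets $F_s$ are
indexed by the non-empty simplices $s$ of $\Theta$ and are properly
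colored by the $n$ values of $\dim s$. Define a subcomplex
$Y_s\subset Y$ as follows.
\begin{itemize}
\item If $s$ meets the interior of a non-special tube of the block
$B_i$, then $Y_s=S_i$.
\item If $s$ meets the interior of a special tube $T_u$, then $Y_s$
is the smallest simplex containing $g_u(s)$.
\item Otherwise $Y_s=\{*\}$.
\end{itemize}
Then $s'\subset s$ implies $Y_{s'}\subset Y_s$. Every non-empty
$Y_\tau$ is a simplex, a sphere $S_i$, or $Y$ itself, and so is
$(d-1)$-connected. By Lemma~\ref{lem:target}, the complex
$L=\{\tau\mid Y_\tau\neq\emptyset\}$ is $k$-realizable if and only if
there is a null-homotopic map $g:\partial P\to Y$ with $g(F_s)\subset
Y_s$ for all $s$.

Suppose that $g$ is such a map. The simplex $s$ is covered by the
facets $F_{s'}$ with $s'\subset s$, so $g(s)\subset Y_s$. Hence $g$
is tubular, and on each special tube it is linearly homotopic to
$g_u$ relative to $\partial T_u$. By the claim, (\ref{eqn:system}) is
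solvable.

Conversely, let $g$ be a null-homotopic tubular map extending the
$g_u$. Then $g(s)\subset Y_s$ for all $s$. A vertex of $\sd K$ is a
chain of simplices of $\Theta$, and sending it to its smallest
element defines a simplicial map $\rho:\sd K\to K$. The vertices of
$F_s$ are the chains containing $s$, so $\rho(F_s)\subset s$. Thus
$g\circ\rho$ is null-homotopic and sends $F_s$ into $Y_s$.

We have shown that $L$ is $k$-realizable if and only if
(\ref{eqn:system}) is solvable. So the problem is undecidable for
$n=2d$.

\medskip
{\em The case $n>2d$.} Replace $P$ by the $n$-colorable polytope
$P\times[0,1]^{n-2d}$, and $L$ by its join with the full simplex on
the new facets. Realizability is unchanged, since coverings can be
pulled back from $P$ and restricted to $P\times\{0\}$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AI} K.~Adiprasito and I.~Izmestiev, Derived subdivisions
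make every PL sphere polytopal, {\em Israel J. Math.} 208 (2015).

\bibitem{BZ} \DJ.~Barali\'c and R.~\v{Z}ivaljevi\'c, Colorful
versions of the Lebesgue, KKM, and Hex theorem, arXiv:1412.8621. (All
references are to the arXiv text.)

\bibitem{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek,
L.~Vok\v{r}\'{\i}nek and U.~Wagner, Extendability of continuous maps
is undecidable, {\em Discrete Comput. Geom.} 51 (2014).

\bibitem{Dybowski} M.~Dybowski, Lebesgue Covering Theorem and level
sets of continuous functions, arXiv:2602.13883.

\bibitem{FV} M.~Filakovsk\'y and L.~Vok\v{r}\'{\i}nek, Computing
homotopy classes for diagrams, arXiv:2104.10152.

\bibitem{Gavril} F.~Gavril, The intersection graphs of subtrees in
trees are exactly the chordal graphs, {\em J. Combin. Theory Ser. B}
16 (1974).

\bibitem{Hilton} P.~J.~Hilton, On the homotopy groups of the union of
spheres, {\em J. London Math. Soc.} 30 (1955).

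\bibitem{Joswig} M.~Joswig, Projectivities in simplicial complexes
and colorings of simple polytopes, {\em Math. Z.} 240 (2002).

\bibitem{Karasev} R.~Karasev, Covering dimension using toric
varieties, arXiv:1307.3437.

\bibitem{Matdinov} M.~Matdinov, Size of components of a cube
coloring, arXiv:1111.3911.

\bibitem{Mat} Yu.~Matiyasevich, {\em Hilbert's Tenth Problem}, MIT
Press, 1993.

\bibitem{MS} E.~Miller and B.~Sturmfels, {\em Combinatorial
Commutative Algebra}, Springer, 2005.

\bibitem{Musin} O.~R.~Musin, Homotopy invariants of covers and KKM
type lemmas, arXiv:1505.07629.

\end{thebibliography}

\end{document}
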